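\documentclass[11pt]{article}
\usepackage[left=3cm,top=2.5cm,right=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DIV}{\operatorname{div}}
\newcommand{\VOL}{\,d\mathrm{Vol}}
\newcommand{\eps}{\epsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}

\title{Determining a Flat Torus from Lengths and Minimal Areas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that if a smooth Riemannian metric on the torus $T^n$, $n\ge3$, has the same stable norms as a flat metric in dimension one and in codimension one, then it is isometric to that metric. Nothing is assumed about volume, curvature, symmetry or closeness to the flat metric. This settles a problem recorded by Marques, Neves and Sun.

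Much less data is enough. It suffices that no homotopy class of loops is shorter than in the flat metric, and that the least areas agree with the flat ones to second order at a single integral class. Here second order is sharp. When the lengths agree exactly, first order suffices.

The proofs sweep out the torus by area-minimizing hypersurfaces, identify the metric of each leaf, and then find the lapse function from the second variations of area and length.
\end{abstract}

\tableofcontents

\section{Introduction}

The marked length spectrum of a closed Riemannian manifold assigns to each free homotopy class the length of its shortest loop. The associated rigidity problem, a closed counterpart of boundary rigidity, asks whether these lengths determine the metric. For negatively curved surfaces this was proved by Croke \cite{Croke} and Otal \cite{Otal}, and a local version in all dimensions is due to Guillarmou and Lefeuvre \cite{GL}. On tori the answer is negative in general, so one asks whether the \emph{flat} metrics are determined. Bangert \cite{Bangert} proved that they are in dimension two. In every dimension, the work of Burago and Ivanov \cite{BI} shows that a metric with the marked length spectrum of a flat torus has at least the volume of that torus, and is flat if the volumes are equal.

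One may also measure the least area of a hypersurface in each homology class. These areas determine the stable norm on $H_{n-1}(T^n,\RR)$, just as the lengths determine the stable norm on $H_1(T^n,\RR)$. The two sets of data coincide when $n=2$, but for $n\ge3$ they behave differently. Marques, Neves and Sun \cite{MNS} and Nguyen \cite{Nguyen} recently constructed non-flat metrics on $T^3$ with exactly the least areas of a flat metric. The volume of such a metric can be arbitrarily small \cite{MNS}.

The known positive results all need further hypotheses. Flat metrics are determined by their least areas among $C^\infty$-close metrics of the same volume \cite{MNS}, and, on $T^3$, among metrics of the same volume which admit a free isometric circle action \cite{Nguyen}. They are also determined among $C^\infty$-close metrics by the stable norm in any one degree $d\le n-2$ \cite{MNS}.

This paper concerns the global problem in which lengths and areas are both given, and the volume is not.

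\begin{question}
Suppose that a metric on $T^n$ has the same stable norms on $H_1$ and on $H_{n-1}$ as a flat metric. Must the two metrics be isometric?
\end{question}

A positive answer is stated by Osuna \cite{Osuna}, but the argument there uses the equality of the volumes. This is pointed out in \cite[Section 1]{MNS}, where it is recorded that no rigidity result is known in this setting; see also \cite[Section 1.2]{Nguyen}. With equal volumes, lengths alone already suffice by \cite{BI}, so the absence of that hypothesis is the substance of the question. We answer it affirmatively in all dimensions.

To state the results we fix some conventions. Let $n\ge3$ and $M=\RR^n/\Gamma$, where $\Gamma$ is a lattice, and let $g_0$ be the Euclidean metric. After scaling all metrics by one constant, we may assume that $\Gamma$ has covolume $1$. We identify $H_1(M,\RR)$ and $H^1(M,\RR)$ with $\RR^n$, and $H_{n-1}(M,\RR)$ with $H^1(M,\RR)$ by Poincar\'e duality. The integral classes of hypersurfaces then form the dual lattice $\Gamma^*$.

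\begin{defn}
Let $g$ be a smooth metric on $M$. We write $L_g(v)$ for the least mass of a real $1$-cycle in the class $v$, and $A_g(b)$ for the least mass of a real $(n-1)$-cycle in the class $b$. These are the \textbf{stable norms} of $g$.
\end{defn}

With our conventions, $L_{g_0}$ and $A_{g_0}$ both equal the Euclidean norm $|\cdot|$. We write $g\cong g_0$ if $g$ is the pullback of $g_0$ by a diffeomorphism homotopic to the identity. Our main result is:

\begin{theorem}\label{main}
Let $g$ be a smooth metric on $M$ with $L_g=|\cdot|$ and $A_g=|\cdot|$. Then $g\cong g_0$.
\end{theorem}

In particular, a flat torus is determined among all smooth metrics by its marked length spectrum together with its marked area spectrum. The proof uses the areas near one class only.

\begin{defn}
Let $k\in\Gamma^*$ be primitive. We say that $A_g$ is \textbf{Euclidean to order $m$ at $k$} if $A_g(k+z)=|k+z|+o(|z|^m)$ as $z\to0$.
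\end{defn}

Theorem \ref{main} follows from either of the next two results.

\begin{theorem}\label{second}
Let $g$ be a smooth metric on $M$ with $L_g\ge|\cdot|$. Then $A_g\ge|\cdot|$. If $A_g$ is Euclidean to order $2$ at one primitive class, then $g\cong g_0$.
\end{theorem}

\begin{theorem}\label{first}
Let $g$ be a smooth metric on $M$ with $L_g=|\cdot|$, and let $k\in\Gamma^*$ be primitive. Suppose that $A_g$ is Euclidean to order $1$ at $k$, or that $M$ is foliated by closed hypersurfaces of class $k$ and area $|k|$. Then $g\cong g_0$.
\end{theorem}

\begin{remark}
Theorem \ref{second} is sharp in two respects. The error $o(|z|^2)$ cannot be replaced by $O(|z|^2)$; see Section \ref{example}. The hypothesis on lengths cannot be removed, by the examples of \cite{MNS,Nguyen}. In fact, the theorem shows that every non-flat metric with Euclidean least areas has a closed geodesic which is strictly shorter than the flat geodesics in its class. We do not decide whether $A_g$ and the volume determine a flat metric, which is Question 1.7 of \cite{Nguyen}.
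\end{remark}

\subsection{Outline of the main ideas.}

We adapt the strategy by which Alexakis, Balehowsky and Nachman \cite{ABN} recover a metric on a $3$-ball from least areas. They sweep out the ball by area minimizers and choose coordinates adapted to the leaves. They then use the second variation of the known areas, which gives the Dirichlet-to-Neumann map of the stability operator, to find the lapse function of the foliation. In our problem the leaves are closed, and the foliation is not given in advance.

We first solve a rigidity problem on each leaf. The lower bound on lengths provides $1$-Lipschitz coordinate functions, as in \cite{BI}. A hypersurface of class $k$ and area $|k|$ is calibrated by the wedge product of their differentials, and this forces it to be flat and totally geodesic. The first variation of $A_g$ then shows that such hypersurfaces leave no gaps. We obtain coordinates in which
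\begin{equation}\label{normalform}
g=|dx|^2+\psi(x,t)^2dt^2,
\end{equation}
and only the lapse function $\psi$ remains unknown.

The lapse is a positive Jacobi field. It turns the Jacobi equation of a leaf into the conductivity equation $\DIV_x(\psi^2\nabla_xy)=0$. The role of the Dirichlet-to-Neumann map is now played by the effective conductivity of the leaves, which we probe by tilting the class $k$. The second variation of $A_g$ bounds the mean current that can be driven along the leaves at unit power. The second variation of $L_g$ shows that currents which are constant on each leaf already reach this bound. Such currents can be optimal only if $\psi$ is constant on each leaf, and Theorem \ref{second} follows. For Theorem \ref{first}, we show instead that the second variation of $L_g$ determines the stable norms of certain $2$-tori, and we apply Bangert's theorem to these.

\medskip
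\textbf{Outline of the paper:} Section 2 constructs the foliation and the coordinates (\ref{normalform}). Section 3 treats the two second variations. The theorems are proved in Section 4. The Appendix contains a regularity lemma and an example.

\medskip
\textbf{Notation:} Forms and vector fields are smooth unless stated otherwise. An integral over a torus with no measure indicated is taken against normalized Lebesgue measure, and $\DIV$ is the Euclidean divergence. Gradients without a subscript are taken with respect to $g$. For a fixed primitive $k\in\Gamma^*$ we put
\[
\hat k=k/|k|,\qquad P=k^\perp,\qquad \Lambda=\Gamma\cap P.
\]
The lattice $\Lambda$ has covolume $|k|$ in $P$.

\section{Flat Leaves and Adapted Coordinates}

We use the following standard descriptions of the stable norms. They follow from Federer's duality \cite{Federer}, after smoothing currents by convolution:
\begin{align}
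L_g(v)&=\sup\big\{[\eta]\cdot v:\ d\eta=0,\ |\eta|_g\le1\big\}
=\inf\Big\{\int|Z|_g:\ \DIV Z=0,\ \int Z=v\Big\},\label{Ldual}\\
A_g(b)&=\inf\Big\{\int_M|\eta|_g\VOL_g:\ d\eta=0,\ [\eta]=b\Big\}.\label{Adual}
\end{align}
Here $\eta$ is a $1$-form and $Z$ is a vector field. Formula (\ref{Ldual}) holds on a torus of any dimension and covolume. For $k\in\Gamma^*$, the number $A_g(k)$ is also the least mass of an \emph{integral} cycle in the class $k$ \cite{Federer}. We call an integral cycle attaining it a \emph{$k$-minimizer}.

Throughout this section we assume that $L_g\ge|\cdot|$.

\subsection{Length Data Implies Flat Leaves}

\begin{lemma}\label{coords}
For each unit vector $e\in\RR^n$ there is a function $f_e\in C^1(\RR^n)$ such that
\[
|df_e|_g\le1,\qquad f_e(x+\gamma)=f_e(x)+e\cdot\gamma\quad\text{for all }\gamma\in\Gamma.
\]
Moreover, $A_g\ge|\cdot|$.
\end{lemma}

\begin{proof}
Let $d$ be the distance of the lifted metric on $\RR^n$. Since $d(0,\gamma)\ge L_g(\gamma)\ge|\gamma|$, the function
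\[
f(x)=\inf_{\gamma\in\Gamma}\big(d(x,\gamma)+e\cdot\gamma\big)
\]
is finite. It is $1$-Lipschitz and has the required periods. Thus $u=f-e\cdot x$ is a Lipschitz subsolution of $|e+du|_g^2=1$ on $M$. By a theorem of Fathi and Siconolfi \cite{FS}, if a Hamilton--Jacobi equation on a closed manifold has a smooth Hamiltonian, which is superlinear with positive definite Hessian in the fibres, and has a Lipschitz subsolution, then it has a $C^1$ subsolution. This gives $f_e$.

The form $df_e$ descends to $M$. By convolution, it is a uniform limit of smooth closed forms in the class $e$. Wedge products of such forms may therefore be paired with cycles as if they were smooth and closed.

Given $b\neq0$, choose an orthonormal basis $e_1,\dots,e_{n-1}$ of $b^\perp$ such that $(b,e_1,\dots,e_{n-1})$ is positively oriented. Write $f_i=f_{e_i}$ and
\begin{equation}\label{omega}
\omega=df_1\wedge\dots\wedge df_{n-1}.
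\end{equation}
Then $|\omega|_g\le1$. For any closed $\eta$ in the class $b$ we have
\[
|b|=\int_M\eta\wedge\omega\le\int_M|\eta|_g\VOL_g,
\]
and (\ref{Adual}) gives $A_g(b)\ge|b|$.
\end{proof}

Now fix a primitive class $k$ with $A_g(k)=|k|$. Take $e_i$, $f_i$ and $\omega$ as above with $b=k$, and define
\[
\Phi=\sum_{i=1}^{n-1}f_i\,e_i:\RR^n\to P.
\]

\begin{prop}\label{leaf}
Every $k$-minimizer is a smooth, connected, embedded, totally geodesic hypersurface $\Sigma$ of multiplicity one. Along $\Sigma$, the vectors $\nabla f_1,\dots,\nabla f_{n-1}$ form an orthonormal basis of $T\Sigma$. Each component $\tilde\Sigma$ of the preimage of $\Sigma$ in $\RR^n$ has stabilizer $\Lambda$, and $\Phi$ maps it smoothly and isometrically onto $P$.
\end{prop}

\begin{proof}
Let $T$ be a $k$-minimizer. Both $T(\omega)$ and the mass of $T$ equal $|k|$. By the equality case of Hadamard's inequality, the $\nabla f_i$ form a positive orthonormal basis of the tangent plane of $T$ almost everywhere.

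These vector fields are continuous. Every tangent cone of $T$ therefore has constant oriented tangent plane, and so is a multiple of a hyperplane. In codimension one this implies regularity: locally $T$ is a sum of nested minimizing boundaries, each of these is smooth by De Giorgi's theorem, and those which touch coincide by the maximum principle \cite[Section 37]{Simon}. Hence $T=\sum m_j\Sigma_j$, where the $\Sigma_j$ are disjoint, connected and smooth, and the $m_j$ are positive integers.

If $k_j$ is the class of $\Sigma_j$, then Lemma \ref{coords} gives
\[
|k_j|\le A_g(k_j)\le\mathrm{Area}(\Sigma_j)=\int_{\Sigma_j}\omega=k_j\cdot\hat k.
\]
So each $k_j$ is a positive multiple of $k$. Since $k$ is primitive, there is one component $\Sigma$, and its multiplicity is one.

Let $e\in P$ be any unit vector, and complete it to a positive orthonormal basis $e,e_2',\dots,e_{n-1}'$ of $P$. The calibration argument applies to this basis too. Thus $df_e$ has unit length on $\Sigma$, and
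\[
*_\Sigma\,df_e=df_{e_2'}\wedge\dots\wedge df_{e_{n-1}'}.
\]
The right side is weakly closed, so $df_e|_\Sigma$ is a harmonic $1$-form. In particular it is smooth. The same holds for each $df_i|_\Sigma$. The function $f_e-\sum(e\cdot e_i)f_i$ is $\Gamma$-periodic and harmonic on $\Sigma$, hence constant there. That is,
\begin{equation}\label{linear}
df_e=e\cdot d\Phi\quad\text{on }T\Sigma.
\end{equation}

The map $\Phi:\tilde\Sigma\to P$ is a local isometry, and $\tilde\Sigma$ is complete. Therefore it is an isometry. Consider the geodesic of $\tilde\Sigma$ which corresponds to a line in the direction $e$. By (\ref{linear}), the $1$-Lipschitz function $f_e$ grows at unit rate along it. So it is a minimizing geodesic of $(\RR^n,g)$. Since $e$ and the line are arbitrary, $\Sigma$ is totally geodesic.

Finally, a loop in $\Sigma$ can be pushed off $\Sigma$, so its class $\gamma$ satisfies $k\cdot\gamma=0$. The stabilizer of $\tilde\Sigma$ is thus a subgroup of $\Lambda$, and $\Phi$ conjugates its action to the action by translations on $P$. Its covolume is $\mathrm{Area}(\Sigma)=|k|$, so it equals $\Lambda$.
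\end{proof}

Let $K\subset M$ be the union of all $k$-minimizers.

\begin{lemma}\label{closed}
Distinct $k$-minimizers are disjoint, and $K$ is closed. If $p_j\in K$ and $p_j\to p$, then for large $j$ the minimizer through $p_j$ is a normal graph over the minimizer through $p$, and the graph functions tend to $0$ in $C^\infty$.
\end{lemma}

\begin{proof}
By Proposition \ref{leaf}, a minimizer through $p$ is parametrized isometrically by
\[
\iota_p:P/\Lambda\to M,\qquad\iota_p(v)=\exp_p\Big(\sum_i(v\cdot e_i)\nabla f_i(p)\Big).
\]
It is therefore determined by $p$.

If $p_j\to p$, then $\iota_{p_j}$ converges in $C^\infty$ to the map $\iota_p$ given by the same formula. The limit is an isometric immersion of $P/\Lambda$ which represents the class $k$, so it defines a $k$-minimizer. As $\iota_p^*\omega$ is the volume form, no cancellation occurs, and $p$ lies on this minimizer. Thus $p\in K$, the map $\iota_p$ is an embedding, and the last claim follows.
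\end{proof}

\subsection{Least Area Data Implies a Foliation}

The next statement is a case of the principle that gaps between minimizers produce corners of the stable norm. It is due to Auer and Bangert \cite{AB} and to Chambolle, Goldman and Novaga \cite{CGN}. We include a proof, which is short in our situation.

\begin{prop}\label{nogaps}
If $A_g(k)=|k|$ and $A_g$ is differentiable at $k$, then $K=M$.
\end{prop}

\begin{proof}
Suppose that $q\notin K$. Let $\sigma$ be a shortest segment from $K$ to $q$. It starts at a point of some minimizer $\Sigma$, is normal to $\Sigma$, and does not meet $K$ again.

We claim that a thin open collar of $\Sigma$, on the side of $\sigma$, is disjoint from $K$. Otherwise, Lemma \ref{closed} provides minimizers on that side which are normal graphs over $\Sigma$ of arbitrarily small, nowhere vanishing functions. These would meet the interior of $\sigma$, which is impossible.

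The collar contains an embedded loop whose class $\lambda$ lies in $\Lambda\setminus\{0\}$. Choose a smooth function $0\le\chi\le1$, supported in $M\setminus K$, which equals $1$ on a tubular neighbourhood of the loop. Integrating over the parallel loops in this neighbourhood, we find $c>0$ such that
\begin{equation}\label{tube}
\int_M\chi|\eta|_g\VOL_g\ge c\,\big|[\eta]\cdot\lambda\big|\quad\text{for all closed }\eta.
\end{equation}

Set $g_\delta=(1-\delta\chi)^{2/(n-1)}g$, and let $T_\delta$ be a $k$-minimizer for $g_\delta$. Any sequence $\delta\to0$ has a subsequence along which $T_\delta$ converges to a $k$-minimizer for $g$, with convergence of the masses. By the monotonicity formula the supports converge as well. Hence, for small $\delta>0$, the support of $T_\delta$ is disjoint from that of $\chi$. Fix such a $\delta$. Then $A_{g_\delta}(k)\ge A_g(k)$.

Since $|\eta|_{g_\delta}\VOL_{g_\delta}=(1-\delta\chi)|\eta|_g\VOL_g$, formulas (\ref{Adual}) and (\ref{tube}) yield
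\[
A_g(b)\ge A_{g_\delta}(b)+c\delta|b\cdot\lambda|\quad\text{for all }b.
\]
Take $b=k\pm\eps\lambda$ with $\eps>0$. Using $k\cdot\lambda=0$ and the convexity of $A_{g_\delta}$, we obtain
\[
A_g(k+\eps\lambda)+A_g(k-\eps\lambda)\ge2A_g(k)+2c\delta\eps|\lambda|^2.
\]
This contradicts the differentiability of $A_g$ at $k$.
\end{proof}

From now on we write points of $\RR^n$ as $x+t\hat k$, with $x\in P$ and $t\in\RR$.

\begin{prop}\label{normal}
If $A_g(k)=|k|$ and $K=M$, then $g$ takes the form (\ref{normalform}) after pullback by a diffeomorphism homotopic to the identity. The function $\psi$ is smooth, positive and $\Gamma$-periodic.
\end{prop}

\begin{proof}
By Lemma \ref{smooth} in the Appendix, the $k$-minimizers are the fibres of a smooth fibration of $M$ over the circle. The fibres have class $k$. After scaling, the fibration therefore lifts to a smooth submersion $\tau:\RR^n\to\RR$ with
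\[
\tau(\cdot+\gamma)=\tau+\hat k\cdot\gamma\quad\text{for }\gamma\in\Gamma.
\]
The lifts of a given fibre are indexed by $\Gamma/\Lambda$, and $\tau$ takes different values on them. So each level set of $\tau$ is a single lift, which $\Phi$ maps isometrically onto $P$. It follows that $\Phi+\tau\hat k$ is a bijection of $\RR^n$. It commutes with the translations in $\Gamma$.

By Proposition \ref{leaf}, the $\nabla f_i$ are everywhere orthonormal and orthogonal to $\nabla\tau$. Thus $\Phi$ is constant along the flow of the smooth field $\nabla\tau/|\nabla\tau|_g^2$. As $\Phi$ is smooth on one level set, it is smooth everywhere. We conclude that $\Phi+\tau\hat k$ is a diffeomorphism, that it descends to a map of $M$ homotopic to the identity, and that
\[
g=|d\Phi|^2+|\nabla\tau|_g^{-2}\,d\tau^2.\qedhere
\]
\end{proof}

Such a change of coordinates alters neither $L_g$ nor $A_g$.

\section{Second Variations and the Lapse Function}

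In this section $g$ is any metric on $M$ of the form (\ref{normalform}). We write $\langle h\rangle$ for the function of $t$ obtained by averaging $h$ over each leaf $\{t=\text{constant}\}$.

\subsection{The Second Variation of Area}

We think of a divergence-free field $j$ tangent to the leaves as an electric current in a medium of conductivity $\psi^2$. The power it dissipates on a leaf is then $\langle\psi^{-2}|j|^2\rangle$.

\begin{prop}\label{area}
Let $j:M\to P$ be smooth, with $\DIV j=0$ and $\langle\psi^{-2}|j|^2\rangle\equiv1$. Put $z=\int j$. Then, as $\eps\to0$,
\[
A_g(\hat k+\eps z)\ge1+\eps^2\Big(|z|^2-\frac12\Big)+O(|\eps|^3).
\]
In particular, if $A_g$ is Euclidean to order $2$ at $k$, then $\big|\int j\big|\le1$.
\end{prop}

\begin{proof}
Let $q=\psi^{-2}|j|^2$. Since $\langle q\rangle\equiv1$, the function $\partial_tq$ has mean zero on each leaf. So $Y=\frac12\nabla_x\Delta_x^{-1}\partial_tq$ is a well-defined smooth field on $M$, tangent to the leaves. The field
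\[
X=X'+X^t\partial_t,\qquad X'=\eps j+\eps^2Y,\qquad X^t=1-\frac{\eps^2}{2}q
\]
is divergence-free. It satisfies
\[
\psi^{-2}|X'|^2+(X^t)^2=1+O(|\eps|^3),\qquad\int X=\eps z+\Big(1-\frac{\eps^2}{2}\Big)\hat k.
\]

Let $\eta=\eta'+\eta_t\,dt$ be a closed form in the class $\hat k+\eps z$, where $\eta'$ is its $dx$-part. Since $\VOL_g=\psi\,dx\,dt$, the Cauchy--Schwarz inequality gives
\[
\big(1+O(|\eps|^3)\big)\int_M|\eta|_g\VOL_g
=\big(1+O(|\eps|^3)\big)\int\sqrt{\psi^2|\eta'|^2+\eta_t^2}
\ \ge\int\eta(X),
\]
with an error term independent of $\eta$. The last integral equals
\[
[\eta]\cdot\int X=1-\frac{\eps^2}{2}+\eps^2|z|^2.
\]
The first claim now follows from (\ref{Adual}).

If $A_g$ is Euclidean to order $2$ at $k$, then by homogeneity $A_g(\hat k+\eps z)=1+\frac{\eps^2}{2}|z|^2+o(\eps^2)$. Comparing the coefficients of $\eps^2$ gives $|z|\le1$.
\end{proof}

\subsection{The Second Variation of Length}

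Let $E\subset P$ be a nonzero subspace spanned by vectors of $\Lambda$. The cosets of $E$ project to closed subtori of $M$, and the quotient $\bar M=M/E$ is a torus with universal cover $E^\perp$. We use the coordinates $(x',t)$ on $E^\perp$, where $x'\in P\cap E^\perp$. Let $m$ be the function on $\bar M$ obtained by averaging $\psi^{-2}$ over the subtori. Define the \emph{reduced metric}
\[
\bar g=|dx'|^2+m^{-1}dt^2\quad\text{on }\bar M.
\]

Fix a Diophantine unit vector $e\in E$. This means that $|e\cdot\xi|\ge c|\xi|^{-s}$, for some $c,s>0$ and all nonzero $\xi\in E$ in the lattice dual to $E\cap\Gamma$. Almost every unit vector has this property. If $h\in C^\infty(M)$ has vanishing $E$-averages, then Fourier series give a solution $\chi\in C^\infty(M)$ of $\partial_e\chi=h$, which also has vanishing $E$-averages.

\begin{prop}\label{length}
For every $v\in E^\perp$,
\[
L_g(e+\eps v)=1+\frac{\eps^2}{2}L_{\bar g}(v)^2+o(\eps^2)\quad\text{as }\eps\to0.
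\]
\end{prop}

\begin{proof}
We use the usual corrector expansion of averaging theory, once in each of the two formulas (\ref{Ldual}). Put $\ell=L_{\bar g}(v)$.

\emph{Upper bound.} Let $\bar Z=\bar Z'+\bar Z^t\partial_t$ be a divergence-free field on $\bar M$ with mean $v$. Let $r>0$ be a smooth function on $\bar M$ with mean $1$. We regard both as $E$-invariant objects on $M$, and set
\[
W=\bar Z'+\frac{\psi^{-2}}{m}\,\bar Z^t\,\partial_t.
\]
The $E$-average of $W$ is $\bar Z$, and the $E$-average of $|W|_g^2$ is $|\bar Z|_{\bar g}^2$. In particular $\DIV W$ has vanishing $E$-averages, and we can solve $\partial_e\chi=-\DIV W$ with $\int\chi=0$.

The field $Z=(r+\eps\chi)e+\eps W$ is divergence-free and has mean $e+\eps v$. Since $W$ is $g$-orthogonal to $e$,
\[
L_g(e+\eps v)\le\int|Z|_g=1+\frac{\eps^2}{2}\int\frac{|\bar Z|_{\bar g}^2}{r}+O(|\eps|^3).
\]
Take $r$ proportional to $(|\bar Z|_{\bar g}^2+\delta^2)^{1/2}$, with $\delta>0$. The last integral is then at most $\big(\delta+\int|\bar Z|_{\bar g}\big)^2$. By (\ref{Ldual}), this can be made arbitrarily close to $\ell^2$.

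\emph{Lower bound.} Let $\bar\eta$ be a closed $1$-form on $\bar M$ with $|\bar\eta|_{\bar g}\le1$, pulled back to $M$. The $E$-average of $|\bar\eta|_g^2$ is $|\bar\eta|_{\bar g}^2$, so we can solve
\[
2\partial_e\chi=|\bar\eta|_{\bar g}^2-|\bar\eta|_g^2.
\]
Consider the closed form
\[
\eta=\Big(1-\frac{\eps^2\ell^2}{2}\Big)\,e\cdot dx+\eps\ell\,\bar\eta+\eps^2\ell^2\,d\chi.
\]
The forms $e\cdot dx$ and $\bar\eta$ are $g$-orthogonal, and hence
\[
|\eta|_g^2=1-\eps^2\ell^2+\eps^2\ell^2|\bar\eta|_{\bar g}^2+O(|\eps|^3)\le1+O(|\eps|^3).
\]
Pairing $[\eta]$ with $e+\eps v$, we obtain
\[
L_g(e+\eps v)\ge1-\frac{\eps^2\ell^2}{2}+\eps^2\ell\,[\bar\eta]\cdot v+O(|\eps|^3).
\]
By (\ref{Ldual}), $[\bar\eta]\cdot v$ can be made arbitrarily close to $\ell$. This completes the proof.
\end{proof}

When $E=P$, the torus $\bar M$ is a circle and $m=\langle\psi^{-2}\rangle$. In that case
\begin{equation}\label{kappa}
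L_{\bar g}(\hat k)=\kappa,\qquad\text{where}\quad\kappa:=\int\langle\psi^{-2}\rangle^{-1/2}.
\end{equation}

\section{Proof of the Main Theorems}

Both proofs end with the following observation.

\begin{lemma}\label{finish}
If $g$ has the form (\ref{normalform}), with $\psi$ independent of $x$ and $\kappa=1$, then $g\cong g_0$.
\end{lemma}

\begin{proof}
The function $\psi(t)$ has period $1/|k|$ and mean $\kappa=1$. Hence the diffeomorphism $(x,t)\mapsto\big(x,\int_0^t\psi\big)$ commutes with $\Gamma$. It pulls $g_0$ back to $g$.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{second}}

\begin{proof}[Proof of Theorem \ref{second}]
The inequality $A_g\ge|\cdot|$ is part of Lemma \ref{coords}. Suppose that $A_g$ is Euclidean to order $2$ at $k$. Then $A_g(k)=|k|$, and $A_g$ is differentiable at $k$. By Propositions \ref{nogaps} and \ref{normal}, we may assume that $g$ has the form (\ref{normalform}).

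Apply Proposition \ref{length} with $E=P$ and $v=\hat k$. Since $L_g\ge|\cdot|$, formula (\ref{kappa}) gives
\begin{equation}\label{kappa1}
\kappa\ge1.
\end{equation}

Next let $e'\in P$ be any unit vector. As $n\ge3$, there is a unit vector $e\in P$ orthogonal to $e'$. For $\phi\in C^\infty(M)$, the field
\[
Z=(\partial_{e'}\phi)\,e-(\partial_e\phi)\,e'
\]
is divergence-free and has mean zero on each leaf. For small $s$, the current
\[
j_s=\frac{e+sZ}{\langle\psi^{-2}|e+sZ|^2\rangle^{1/2}}
\]
satisfies the hypotheses of Proposition \ref{area}. Its mean is $I(s)e$, where
\[
I(s)=\int\langle\psi^{-2}|e+sZ|^2\rangle^{-1/2}.
\]
Proposition \ref{area} and (\ref{kappa1}) give
\[
I(s)\le1\le\kappa=I(0).
\]
Therefore $\kappa=1$, and $I$ has a maximum at $s=0$. Differentiating,
\[
0=-I'(0)=\int\langle\psi^{-2}\rangle^{-3/2}\,\psi^{-2}\,\partial_{e'}\phi.
\]
Since $\phi$ is arbitrary and $\langle\psi^{-2}\rangle$ depends only on $t$, we get $\partial_{e'}\psi=0$. This holds for every unit vector $e'\in P$, so $\psi$ is independent of $x$. Lemma \ref{finish} concludes the proof.
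\end{proof}

Theorem \ref{main} is a special case of Theorem \ref{second}.

\subsection{Proof of Theorem \ref{first}}

We use the theorem of Bangert \cite[Theorem 6.1]{Bangert} that a smooth Riemannian $2$-torus with the stable norm of a flat metric is flat.

\begin{proof}[Proof of Theorem \ref{first}]
Under the first hypothesis, $A_g(k)=|k|$ and Proposition \ref{nogaps} gives $K=M$. Under the second, Lemma \ref{coords} shows that $A_g(k)=|k|$ and that the given leaves are $k$-minimizers, so again $K=M$. By Proposition \ref{normal}, we may assume that $g$ has the form (\ref{normalform}). Since $L_g=|\cdot|$, Proposition \ref{length} shows that $L_{\bar g}=|\cdot|$ on $E^\perp$ for every choice of $E$. Taking $E=P$ gives $\kappa=1$.

Let $\xi\in\Gamma^*$ be a vector not parallel to $k$, and take $E=P\cap\xi^\perp$. This subspace is spanned by vectors of $\Lambda$ and has dimension $n-2\ge1$. So $\bar M$ is a $2$-torus, with metric
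\[
\bar g=ds^2+h(s,t)^2dt^2,\qquad h=m^{-1/2}.
\]
By Bangert's theorem, its Gauss curvature $-\partial_s^2h/h$ vanishes. The function $h$ is periodic in $s$, so it does not depend on $s$, and neither does $m$.

The covector $\xi$ vanishes on $E$, so $m$ and $\psi^{-2}$ have the same Fourier coefficient at $\xi$. Since $\xi$ has a nonzero $ds$-component, this coefficient is zero. Thus all nonzero Fourier coefficients of $\psi^{-2}$ occur at multiples of $k$, which means that $\psi$ is independent of $x$. We conclude by Lemma \ref{finish}.
\end{proof}

\section{Appendix}

\subsection{Smoothness of the Foliation}

The following is a standard application of the implicit function theorem.

\begin{lemma}\label{smooth}
Suppose that $L_g\ge|\cdot|$, $A_g(k)=|k|$ and $K=M$. Then the $k$-minimizers are the fibres of a smooth fibration of $M$ over the circle.
\end{lemma}

\begin{proof}
Let $\Sigma$ be a minimizer, and let $\mathcal H(u)$ be the mean curvature of the normal graph of a small function $u\in C^{2,\alpha}(\Sigma)$. The linearization of $\mathcal H$ at $0$ is the stability operator of $\Sigma$, whose eigenvalues are nonnegative. The first eigenvalue is simple and has an eigenfunction $\varphi>0$. All the other eigenvalues are therefore positive.

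Let $\Pi$ be the $L^2$ projection onto $\varphi^\perp$. By the implicit function theorem, the small solutions of $\Pi\mathcal H(u)=0$ form a smooth curve
\[
u_s=s\varphi+w_s,\qquad w_s\perp\varphi,\qquad w_s=O(s^2).
\]
By elliptic regularity, $u_s$ is smooth jointly in $s$ and the point of $\Sigma$. Since $\partial_su_s|_{s=0}=\varphi>0$, the graphs of the $u_s$ form a smooth product foliation of a neighbourhood of $\Sigma$.

By Lemma \ref{closed}, the minimizer through any point near $\Sigma$ is a small minimal graph, and so it is one of these leaves. Since $K=M$, every leaf near $\Sigma$ arises in this way. The minimizers thus form a smooth foliation which is a product near each leaf. Its leaf space is a compact connected $1$-manifold, that is, a circle.
\end{proof}

\subsection{Sharpness of Theorem \ref{second}}\label{example}

Let $g$ have the form (\ref{normalform}), with $\psi\ge1$ and $\psi$ not constant on some leaf. Then $g\ge g_0$, so $L_g\ge|\cdot|$. Write $z=z'+z_t\hat k$ with $z'\in P$. Testing (\ref{Adual}) with the constant form $k+z$ gives
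\[
|k+z|\le A_g(k+z)\le\int\sqrt{\psi^2|z'|^2+(|k|+z_t)^2}=|k+z|+O(|z|^2).
\]
For a unit vector $e\in P$, the sectional curvature of the plane spanned by $e$ and $\partial_t$ is $-\partial_e^2\psi/\psi$. This does not vanish identically for all $e$, so $g$ is not flat.

\addcontentsline{toc}{section}{Bibliography}
\begin{thebibliography}{99}

\bibitem{ABN} S. Alexakis, T. Balehowsky and A. Nachman, \emph{Determining a Riemannian metric from minimal areas}, Adv. Math. 366 (2020), 107025.

\bibitem{AB} F. Auer and V. Bangert, \emph{Differentiability of the stable norm in codimension one}, Amer. J. Math. 128 (2006), 215--238.

\bibitem{Bangert} V. Bangert, \emph{Geodesic rays, Busemann functions and monotone twist maps}, Calc. Var. Partial Differential Equations 2 (1994), 49--63.

\bibitem{BI} D. Burago and S. Ivanov, \emph{On asymptotic volume of tori}, Geom. Funct. Anal. 5 (1995), 800--808.

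\bibitem{CGN} A. Chambolle, M. Goldman and M. Novaga, \emph{Plane-like minimizers and differentiability of the stable norm}, J. Geom. Anal. 24 (2014), 1447--1489.

\bibitem{Croke} C. Croke, \emph{Rigidity for surfaces of non-positive curvature}, Comment. Math. Helv. 65 (1990), 150--169.

\bibitem{FS} A. Fathi and A. Siconolfi, \emph{Existence of $C^1$ critical subsolutions of the Hamilton--Jacobi equation}, Invent. Math. 155 (2004), 363--388.

\bibitem{Federer} H. Federer, \emph{Real flat chains, cochains and variational problems}, Indiana Univ. Math. J. 24 (1974), 351--407.

\bibitem{GL} C. Guillarmou and T. Lefeuvre, \emph{The marked length spectrum of Anosov manifolds}, Ann. of Math. 190 (2019), 321--344.

\bibitem{MNS} F. C. Marques, A. Neves and A. Sun, \emph{Rigidity and non-rigidity of the stable norm on $T^n$}, arXiv:2608.15376 (2026).

\bibitem{Nguyen} H. Nguyen, \emph{Minimal foliations, codimension-one stable norms, and a question of Bangert}, arXiv:2608.18428 (2026).

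\bibitem{Osuna} O. Osuna, \emph{Rigidity of the stable norm on tori}, Rev. Colombiana Mat. 44 (2010), 15--21.

\bibitem{Otal} J.-P. Otal, \emph{Le spectre marqu\'e des longueurs des surfaces \`a courbure n\'egative}, Ann. of Math. 131 (1990), 151--162.

\bibitem{Simon} L. Simon, \emph{Lectures on Geometric Measure Theory}, Proc. Centre Math. Anal. Austral. Nat. Univ. 3, Canberra, 1983.

\end{thebibliography}

\end{document}
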